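\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\srb}{\mu_{\textsc{srb}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Baker-like skew-products in the whole parameter range]{Dimension and absolute continuity for baker-like skew-products of $\boldsymbol{\beta}$-transformations in the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the skew-products of a $\beta$-transformation and two contractions of ratio $\lambda$ introduced by F\"arm and Persson. The Hausdorff dimensions of the \textsc{srb}-measure and of the attractor are determined for every pair of parameters. When $\lambda\beta\le 1$ they take the expected value if and only if there is no exact overlap. When $\lambda\beta>1$ the \textsc{srb}-measure has a density in every $L^q$, $q<\infty$, unless $\lambda$ lies in a set of Hausdorff dimension zero which does not depend on $\beta$.
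\end{abstract}

\maketitle

\section{Introduction}

The fat baker's transformations of Alexander and Yorke \cite{AY} double the second coordinate of the unit square modulo one and contract the first by a factor $\lambda\in(\frac12,1)$. The \textsc{srb}-measure of such a map is the product of a Bernoulli convolution and Lebesgue measure. It is singular when $1/\lambda$ is a Pisot number, by Erd\H os \cite{Erdos39}, and absolutely continuous for almost every $\lambda$, by Solomyak \cite{Solomyak}. Shmerkin \cite{Sh14,Sh19} showed that it has a density in every $L^q$, $q<\infty$, outside a set of $\lambda$ of Hausdorff dimension zero, and Varj\'u \cite{Varju} showed that it has full dimension for all transcendental $\lambda$.

F\"arm and Persson \cite{FP} replaced the doubling map by a $\beta$-transformation, which gives the maps
\begin{equation}\label{eq:map}
T_{\beta,\lambda}(x,y)=\begin{cases}(\lambda x,\beta y)&\text{if } y<1/\beta,\\ (\lambda x+1-\lambda,\beta y-1)&\text{if } y\ge 1/\beta,\end{cases}
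\end{equation}
with $1<\beta<2$ and $0<\lambda<1$. One expects the \textsc{srb}-measure to have dimension $1+\frac{\log\beta}{\log 1/\lambda}$ if $\lambda\beta<1$, and to be absolutely continuous if $\lambda\beta>1$. Solomyak's transversality confirms this for almost every $\lambda<0.64$. F\"arm and Persson went further by using the zero-dimensional set $S$ of those $\beta$ whose $\beta$-shift is symmetric. They obtained the dimension for almost every $\lambda<1/\gamma$, where $\gamma=\inf (S\cap[\beta,\infty))$. They obtained absolute continuity for almost every $\lambda$ in small regions $1/\gamma\le1/\beta<\lambda<1/\gamma+\varepsilon(\gamma)$, with $\gamma\in S$.

Later work applies to the dimension. A theorem of Jordan and Rapaport \cite{JR}, together with Hochman's estimate of exceptional parameters \cite{Hochman}, gives the expected value outside a set of $\lambda$ of dimension zero. Very recently the dimension of every self-similar measure on the line with finitely many maps was determined in \cite{OpenAI} and by Kittle and Kogler \cite{KK}. That result concerns independent digits, whereas the digits of a $\beta$-expansion are dependent, and in general are not even a finite Markov chain.

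Less is known about absolute continuity when the digits are dependent. The results we know of, such as \cite{FZ,Neun,BSSS}, rest on transversality and hold on part of the parameter range. Shmerkin and Usuki \cite{SU} study $L^q$ dimensions of Markov-driven measures. Saglietti, Shmerkin and Solomyak \cite{SSS} prove absolute continuity of self-similar measures for almost every choice of finitely many independently varying ratios, which does not cover the family \eqref{eq:map}.

In this paper the restrictions on the range of parameters are removed. We compute the dimension of the \textsc{srb}-measure and of the attractor for \emph{every} $(\beta,\lambda)$, and we show that $S$ is precisely the set of $\beta$ for which no $\lambda<1/\beta$ is exceptional. We prove absolute continuity for \emph{every} $\beta$ and all $\lambda>1/\beta$ outside one set of Hausdorff dimension zero.

The dimension is found by coupling the digits with independent blocks and applying the theorem of \cite{OpenAI,KK}. For absolute continuity we follow Shmerkin's idea \cite{Sh14} of combining full dimension with power decay of the Fourier transform. His argument factors the measure as a convolution, and no such factorisation is available here. We use instead a pointwise bound of the Fourier transform by the transforms of auxiliary self-similar measures.

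Section~\ref{sec:shifts} collects what we need about $\beta$-shifts, and Section~\ref{sec:overlaps} deals with exact overlaps and the set $S$. The results are stated in Section~\ref{sec:results}. The estimates which take the place of transversality are in Section~\ref{sec:fourier}, and Section~\ref{sec:proofs} contains the proofs of the theorems.

\section[$\beta$-shifts]{$\beta$-shifts}\label{sec:shifts}

Fix $1<\beta<2$. Let $f(y)=\beta y \bmod 1$ on $[0,1)$ and $d(y)=\lfloor\beta y\rfloor$. The digits of $y$ are $d(y),d(f(y)),\ldots$, and the $\beta$-shift is the closure of the set of digit sequences. A word is \emph{admissible} if it occurs in the $\beta$-shift, and $W_n=W_n(\beta)$ is the set of admissible words of length $n$. The following facts go back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. A word $w\in\{0,1\}^n$ is admissible if and only if
\begin{equation}\label{eq:greedy}
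\sum_{k=1}^{n-j}w_{j+k}\beta^{-k}<1\qquad\text{for } 0\le j<n,
\end{equation}
and
\begin{equation}\label{eq:count}
\beta^n\le |W_n|\le \beta^{n+1}/(\beta-1).
\end{equation}
Let $c=(c_1,c_2,\ldots)$ be the limit of the digit sequence of $y$ as $y\uparrow1$. It starts with $1$ and contains infinitely many ones. The numbers $t_j=\sum_{k\ge1}c_{j+k}\beta^{-k}$ lie in $(0,1]$, and $t_0=1$. The absolutely continuous invariant probability measure $\mu_\beta$ of $f$ has density
\begin{equation}\label{eq:parry}
\kappa\sum_{j=0}^\infty\beta^{-j}\mathbf 1_{[0,t_j)},
\end{equation}
where $\kappa$ is a normalising constant.

Under $\mu_\beta$ the digits form a stationary process, which we extend to a two-sided process $(a_k)_{k\in\Z}$ with law $\eta$. Each word in $W_n$ has positive probability, at most $K\beta^{-n}$ for a constant $K$. The process has entropy $\log\beta$, and it gives the unique measure of maximal entropy of the $\beta$-shift \cite{Takahashi}. It is also weak Bernoulli \cite{Smorodinsky}. This means that for each $\varepsilon>0$ there is a $q$ such that the joint law of any two finite blocks, separated by at least $q$ digits, is within $\varepsilon$ in total variation of the product of their laws.

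We will use the usual graph of the $\beta$-shift. The points of $[0,t_j)$ with first digit $c_{j+1}$ are mapped by $f$ onto $[0,t_{j+1})$. If $c_{j+1}=1$ there are also points with first digit $0$, and they are mapped onto $[0,1)$. Accordingly, draw an edge labelled $c_{j+1}$ from $j$ to $j+1$ for each $j\ge0$, and an edge labelled $0$ from $j$ to $0$ whenever $c_{j+1}=1$. The admissible words are the labels of the paths starting at $0$, and a word determines its path. The first-return paths to $0$ are labelled by the \emph{loops}
\[
\ell_n=c_1\ldots c_{n-1}0,\qquad\text{for } n \text{ with } c_n=1.
\]
If $m$ is the least integer $m\ge2$ with $c_m=1$, the two shortest loops are $\ell_1=0$ and $\ell_m=10^{m-1}$.

We call a concatenation of loops a \emph{full} word, and write $F_n$ for the set of full words of length $n$. Every admissible word is a full word followed by a prefix of $c$, and it becomes full when sufficiently many zeros are appended. Since $\sum c_n\beta^{-n}=1$, the numbers $u_n=\beta^{-n}|F_n|$ form the renewal sequence of the probability distribution $(c_n\beta^{-n})$. This distribution has finite mean and $c_1=1$, so the renewal theorem gives a constant $u$ with
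\begin{equation}\label{eq:renewal}
0<u\le u_n\le1\qquad\text{for all } n\ge0.
\end{equation}

\section{Exact overlaps and symmetric $\beta$-shifts}\label{sec:overlaps}

Let $0<\lambda<1$. The \emph{value} of a word $w=w_1\ldots w_n$ is
\[
\val w=\sum_{k=1}^n w_k\lambda^{n-k}.
\]
If $w$ consists of the first $n$ digits of $y$, then the first coordinate of $T_{\beta,\lambda}^n(x,y)$ is $\lambda^nx+(1-\lambda)\val w$. We say that $(\beta,\lambda)$ has an \emph{exact overlap} if two different admissible words of the same length have the same value. In that case $\lambda$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$, and in particular an algebraic integer.

Let $H$ denote Shannon entropy, and let $D_n=D_n(\beta)$ be the number of values taken on $W_n$. Because $\val{vw}=\lambda^{|w|}\val v+\val w$, the sequences $H(\val{a_1\ldots a_n})$ and $\log D_n$ are subadditive. We put
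\[
h(\beta,\lambda)=\lim_{n\to\infty}\frac1nH(\val{a_1\ldots a_n}),\qquad \htop(\beta,\lambda)=\lim_{n\to\infty}\frac1n\log D_n .
\]
Both limits are infima, and $h\le\htop\le\log\beta$.

\begin{proposition}\label{pro:drop}
If $(\beta,\lambda)$ has no exact overlap, then $h=\htop=\log\beta$. Otherwise $\htop<\log\beta$.
\end{proposition}

\begin{proof}
The first statement is clear. Suppose that $v,v'$ are admissible words with the same length and value, and that $v'$ is lexicographically smaller than $v$. Let $z$ be the part of $v'$ after the first position where they differ. Choose $q$ such that $v0^q$ and $z0^q$ are full, and put $V=v0^q1$. This word is admissible.

Replace an occurrence of $V$ in an admissible word by $v'0^q1$. At the first changed position a $1$ becomes a $0$, so the path in the graph goes to the vertex $0$. It is back at $0$ after $z0^q$, and from there the rest of the word can be read. The new word is therefore admissible. It has the same value and is lexicographically smaller.

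Hence the smallest word in $W_n$ with a given value does not contain $V$. Since $V$ ends with $1$, this remains true when zeros are appended. So $\htop$ is at most the topological entropy of the subshift obtained from the $\beta$-shift by forbidding $V$. That entropy is less than $\log\beta$, because the unique measure of maximal entropy gives $V$ positive mass.
\end{proof}

Let $S$ be the set of $\beta$ for which the reversal of every admissible word is admissible. This is the set used in \cite{FP}. It was described by Brown and Yin \cite{BY} and Kwon \cite{Kwon}; it is uncountable and has Hausdorff dimension zero.

\begin{proposition}\label{pro:S}
If $\beta\in S$, then no $\lambda\le1/\beta$ gives an exact overlap. If $\beta\notin S$, then infinitely many $\lambda<1/\beta$ do.
\end{proposition}

\begin{proof}
Let $\beta\in S$ and $\lambda\le1/\beta$, and let $v\ne v'$ be admissible words of equal length. To compare their values we may delete their common suffix, and assume that $v$ ends with $1$ and $v'=b_n\ldots b_10$. Since $b_1\ldots b_n$ is admissible, \eqref{eq:greedy} gives $\val{v'}\le\sum b_k\beta^{-k}<1\le\val v$.

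If $\beta\notin S$, there is an admissible word whose reversal is not admissible. By \eqref{eq:greedy}, it has a subword $b_n\ldots b_1$ with $\sum b_k\beta^{-k}\ge1$. For $q\ge m-1$ the word $10^q$ is full, so $10^qb_n\ldots b_10$ is admissible. Its value
\[
\lambda^{n+q+1}+\sum_{k=1}^nb_k\lambda^k
\]
exceeds $1$ at $\lambda=1/\beta$, and so it equals $1=\val{0\ldots01}$ at some $\lambda_q\in(0,1/\beta)$. Different $q$ give different $\lambda_q$.
\end{proof}

Exact overlaps also matter in the region $\lambda\beta>1$.

\begin{proposition}\label{pro:example}
Let $i\ge2$ and let $\lambda\in(\frac12,1)$ satisfy $\lambda+\lambda^i+\lambda^{2i}=1$. Then $\htop(\beta,\lambda)<\log1/\lambda$ for all $\beta>1/\lambda$ sufficiently close to $1/\lambda$.
\end{proposition}

\begin{proof}
Put $\beta_0=1/\lambda$. By \eqref{eq:greedy}, the word $10^{i-1}10^{i-2}10$ is admissible for $\beta_0$. Its value is $1=\val{0\ldots01}$, so by Proposition~\ref{pro:drop} we can fix $n$ with $(n+1)D_n(\beta_0)<\lambda^{-n}$.

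If $\beta$ is close enough to $\beta_0$ and $w\in W_n(\beta)$, then the sums in \eqref{eq:greedy}, evaluated at $\beta_0$, are at most $1$. Changing the last $1$ of $w$, if there is one, to $0$ therefore gives a word in $W_n(\beta_0)$. Thus $D_n(\beta)\le(n+1)D_n(\beta_0)<\lambda^{-n}$.
\end{proof}

\section{Results}\label{sec:results}

Let $Q=[0,1)^2$ and $T=T_{\beta,\lambda}$. The attractor $\Lambda$ is the closure of $\bigcap_{n\ge0}T^n(Q)$. The \textsc{srb}-measure $\srb$ is the weak limit of the averages of the images of Lebesgue measure under $T^n$. It is invariant, and its projection to the second coordinate is $\mu_\beta$; see \cite{FP}. A measure is exact dimensional if its local dimension exists and is constant almost everywhere. That constant, denoted by $\dim$, is then its Hausdorff dimension.

\begin{theorem}\label{the:dim}
For all $1<\beta<2$ and $0<\lambda<1$, the measure $\srb$ is exact dimensional, and
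\[
\dim\srb=1+\min\Bigl\{1,\frac{h(\beta,\lambda)}{\log1/\lambda}\Bigr\},\qquad
\dimH\Lambda=1+\min\Bigl\{1,\frac{\htop(\beta,\lambda)}{\log1/\lambda}\Bigr\}.
\]
\end{theorem}

With Propositions~\ref{pro:drop} and~\ref{pro:S}, this identifies all exceptions to the dimension formula of \cite{FP}.

\begin{corollary}
If $(\beta,\lambda)$ has no exact overlap, for instance if $\lambda$ is transcendental or rational, then
\begin{equation}\label{eq:formula}
\dim\srb=\dimH\Lambda=\min\Bigl\{2,\,1+\frac{\log\beta}{\log1/\lambda}\Bigr\}.
\end{equation}
If $\lambda\beta\le1$ and there is an exact overlap, both dimensions are strictly smaller. Thus \eqref{eq:formula} holds for every $\lambda\le1/\beta$ when $\beta\in S$, and it fails for a countably infinite set of $\lambda<1/\beta$ when $\beta\notin S$.
\end{corollary}

Our second theorem covers the whole region where $T$ expands area.

\begin{theorem}\label{the:ac}
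There is a set $E\subset(0,1)$ of Hausdorff dimension zero such that the following holds for every $1<\beta<2$ and every $\lambda\in(1/\beta,1)\setminus E$. The measure $\srb$ is absolutely continuous, and its density belongs to $L^q$ for all $q<\infty$. In particular, $\Lambda$ has positive area.

If moreover $\lambda^2\beta>1$, then the density is bounded and H\"older continuous in $x$, uniformly in $y$, and $\Lambda$ has non-empty interior.
\end{theorem}

The threshold $1/\beta$ is sharp, since $\dimH\Lambda<2$ when $\lambda\beta<1$. The set $E$ cannot be removed: for the parameters in Proposition~\ref{pro:example} we have $\lambda\beta>1$ and yet $\dimH\Lambda<2$. These $\lambda$ tend to $1$ as $i\to\infty$, so only finitely many of them are reciprocals of Pisot numbers.

Theorem~\ref{the:ac} leaves two questions open. We do not know whether $E$ can be taken countable, nor whether the density is typically bounded when $1/\beta<\lambda\le1/\sqrt\beta$. As far as we know, both questions are also open for Bernoulli convolutions, and Theorem~\ref{the:ac} becomes \cite[Theorem~1.3]{Sh19} if one formally puts $\beta=2$. We also note that Theorem~\ref{the:dim} depends on the main result of the preprints \cite{OpenAI,KK}, while Theorem~\ref{the:ac} does not.

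\section{Fourier estimates}\label{sec:fourier}

Write $\|x\|$ for the distance from $x$ to $\Z$. We define $E$ as the set of $\lambda\in(0,1)$ for which at least one of the following conditions fails.
\begin{itemize}
\item[(A)] There is a $\rho\in(0,\frac12)$ such that, whenever $|\xi|$ is large enough, $\|\xi\lambda^i\|\ge\rho$ for at least $\rho\log|\xi|$ integers $i\ge0$.
\item[(B)] There is a $\theta>0$ such that $|P(\lambda)|\ge\theta^n$ for every $n\geq 1$ and every non-zero polynomial $P$ of degree less than $n$ with coefficients in $\{0,\pm1,\pm2\}$.
\end{itemize}

\begin{lemma}\label{lem:E}
The set $E$ has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
For (A) this is the theorem of Erd\H os \cite{Erdos40} and Kahane \cite{Kahane}, in the form given in \cite[Proposition~2.2]{Sh14}. For (B) we use a standard covering argument; compare \cite{Hochman}.

Fix $r<r'<1$, and let $P$ be as in (B) with $P(0)\ne0$. By Jensen's formula, $P$ has at most $k=k(r')$ zeros $z_j$ in the disc $|z|<r'$. Dividing by their Blaschke product for this disc and applying Harnack's inequality, we get $|P(x)|\ge C^{-1}\prod|x-z_j|$ on $[0,r]$, with $C=C(r,r')$. So for large $n$, the set of $x\in[0,r]$ with $|P(x)|<\theta^n$ is covered by $k$ intervals of length $O(\theta^{n/k})$.

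Suppose that $\lambda\le r$ is transcendental and violates (B). Then for every $\theta\in(0,1)$ it lies in one of these sets for infinitely many $n$. (Removing a power of $x$ from $P$ only replaces $\theta$ by $\theta/\lambda$.) There are at most $5^n$ polynomials for each $n$, so such $\lambda$ form a set of dimension at most $k\log5/\log(1/\theta)$. Now let $\theta\to0$, and then $r\to1$.
\end{proof}

Condition (B) is used through the following theorem.

\begin{theorem}[Shmerkin {\cite[Theorem~1.11 and Lemma~1.7]{Sh19}}]\label{the:Sh}
Let $0<r<1$, and let $Z_0,Z_1,\ldots$ be independent and identically distributed on a finite set $A\subset\R$, each value having probability at most $r$. Assume that there is a $\theta>0$ such that for every $N$ the sums $\sum_{j<N}r^jz_j$, for different $(z_j)\in A^N$, are at least $\theta^N$ apart. Then for every $\varepsilon>0$ there is a $C$ such that $\sum_{j\ge0}r^jZ_j$ belongs to any given interval of length $t\le 1$ with probability at most $Ct^{1-\varepsilon}$.
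\end{theorem}

In \cite{Sh19} the $L^q$ dimensions of such measures are computed. Our bound on the probabilities makes them all equal to $1$, which gives the statement above.

Assume (B), and let $Z_j=\val{w_j}$, where the $w_j$ are independent and identically distributed words in $\{-1,0,1\}^L$, each word having probability at most $\lambda^L$. Then Theorem~\ref{the:Sh} applies with $r=\lambda^L$. Since the tail of the series is $O(\lambda^{NL})$, we obtain
\begin{equation}\label{eq:frostman}
\sup_{x\in\R}\ \Prob\Bigl(\Bigl|\sum_{j<N}\lambda^{jL}Z_j-x\Bigr|\le\lambda^{NL}\Bigr)\le C\lambda^{(1-\varepsilon)NL}
\end{equation}
for all $N$, with $C$ independent of $N$.

We now introduce the measure from which $\srb$ is built. Let $L_1,L_2,\ldots$ be independent random loops, equal to $\ell_n$ with probability $c_n\beta^{-n}$. Write
\[
\ldots L_3L_2L_1=\ldots b_2b_1b_0,
\]
and let $\nu$ be the law of $\sum_{i\ge0}b_i\lambda^i$. The numbers $|L_1|+\dots+|L_j|$, $j\ge0$, are called \emph{renewal times}. For $w\in F_n$, the probability that $n$ is a renewal time and $b_{n-1}\ldots b_0=w$ is $\beta^{-n}$. Given this event, $(b_{n+i})_{i\ge0}$ has the same law as $(b_i)_{i\ge0}$. We write $e(x)=e^{2\pi ix}$ and
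\[
\hat\nu(\xi)=\int e(\xi x)\,\mathrm d\nu(x),\qquad \Sigma_n(\xi)=\sum_{w\in F_n}e(\xi\val w).
\]

\begin{lemma}\label{lem:decay}
If $\lambda$ satisfies \textup{(A)}, then there are $C,\delta>0$ such that $|\hat\nu(\xi)|\le C|\xi|^{-\delta}$ for all $\xi\neq0$.
\end{lemma}

\begin{proof}
Let $r\ge m$, and let $\tau$ be the first renewal time which is at least $r$. Conditioning on $\tau$ gives
\begin{equation}\label{eq:step}
\hat\nu(\xi)=\sum_{k=0}^\infty A_k\,\hat\nu(\lambda^{r+k}\xi),\qquad |A_k|\le\Prob(\tau=r+k)\le\frac{\beta^{-k}}{\beta-1}.
\end{equation}
The last bound is trivial for $k=0$. For $k\ge1$ it holds because a loop of some length $n>k$ has to start at the renewal time $r+k-n$.

We have $A_0=\beta^{-r}\Sigma_r(\xi)$. For each $z\in F_{r-m}$ the words $0^mz$ and $10^{m-1}z$ belong to $F_r$, and their values differ by $\lambda^{r-1}$. Pairing them, we find that
\[
|A_0|\le u_r-2\beta^{-m}u_{r-m}\bigl(1-|\cos\pi\xi\lambda^{r-1}|\bigr).
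\]
Since $u_r=\Prob(\tau=r)$, it follows from \eqref{eq:renewal} that
\begin{equation}\label{eq:gain}
\|\xi\lambda^{r-1}\|\ge\rho\quad\Longrightarrow\quad\sum_{k=0}^\infty|A_k|\le1-\varepsilon_0,
\end{equation}
where $\varepsilon_0=2u\beta^{-m}(1-\cos\pi\rho)$. Choose $\zeta\in(1/\beta,1)$ so close to $1$ that
\begin{equation}\label{eq:zeta}
\sum_{k=0}^\infty\frac{\beta^{-k}}{\beta-1}\,(\zeta^{-k-m}-1)\le\varepsilon_0.
\end{equation}

Let $N(\xi)$ be the number of $i\ge m-1$ with $\|\xi\lambda^i\|\ge\rho$, which is finite. We prove by induction on $N(\xi)$ that $|\hat\nu(\xi)|\le\zeta^{N(\xi)}$. By (A) this implies the lemma. The case $N(\xi)=0$ is trivial. Otherwise, let $r-1$ be the smallest $i$ counted by $N(\xi)$. Then
\[
N(\xi)-k-m\le N(\lambda^{r+k}\xi)\le N(\xi)-1\qquad\text{for all } k\ge0.
\]
The induction hypothesis and \eqref{eq:step}--\eqref{eq:zeta} give
\[
|\hat\nu(\xi)|\le\zeta^{N(\xi)}\sum_{k=0}^\infty|A_k|\zeta^{-k-m}\le\zeta^{N(\xi)}.\qedhere
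\]
\end{proof}

The next lemma is the main step. It controls moments of $\hat\nu$ of order less than two, which leaves room to use Lemma~\ref{lem:decay}. The conditioning in its proof is in the spirit of the decomposition into random convolutions used in \cite{SSS}. Here, however, we sum over the conditions before estimating, so that only deterministic self-similar measures appear.

\begin{lemma}\label{lem:moments}
Assume that $\lambda$ satisfies \textup{(B)}, that $\lambda\beta>1$, and that
\[
s>s_0:=\frac{2\log1/\lambda}{\log\beta}.
\]
Then for every $\varepsilon>0$ there is a $C$ such that
\[
\int_{-R}^R|\hat\nu(\xi)|^s\,\mathrm d\xi\le CR^\varepsilon\qquad\text{for all } R\ge1.
\]
\end{lemma}

\begin{proof}
Since $|\hat\nu|\le1$ and $s_0<2$, we may assume that $s=2k/l$, where $1\le k\le l$ are integers with $\beta^k\lambda^l>1$. Let $M$ be a large integer, to be fixed below, and let $N\geq1$.

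We first bound $|\hat\nu|$ by a product. Let $\tau$ be the first renewal time which is at least $NM$. We record $\tau$, and for each $0\le j<N$ we record either that $[jM,(j+1)M]$ contains no renewal time, or the first and last renewal times $jM+r_j\le jM+r_j'$ in this interval.

A loop is determined by its length. Hence the record determines all digits $b_i$, $i<\tau$, except those with $jM+r_j\le i<jM+r_j'$ for some $j$. In these ranges arbitrary full words can occur, and every choice of them has probability $\beta^{-\tau}$. The contribution of one record to $\hat\nu(\xi)$ therefore has modulus at most
\[
\beta^{-\tau}\prod_j\bigl|\Sigma_{r_j'-r_j}(\lambda^{jM+r_j}\xi)\bigr|,
\]
where the product runs over the intervals which contain a renewal time. Summing over all records, we get
\begin{equation}\label{eq:product}
|\hat\nu(\xi)|\le\frac{\beta}{\beta-1}\prod_{j<N}G(\lambda^{jM}\xi),
\end{equation}
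where
\[
G(\xi)=\beta^{-M}\Bigl(1+\sum_{0\le r\le r'\le M}|\Sigma_{r'-r}(\lambda^r\xi)|\Bigr).
\]

Next we bound $G^2$ by a multiple of a characteristic function. There are at most $B=(M+2)^2$ terms in $G$, so the Cauchy--Schwarz inequality gives $G^2\le B\,\Gamma$, where
\[
\Gamma(\xi)=\beta^{-2M}\Bigl(1+\sum_{0\le r\le r'\le M}|\Sigma_{r'-r}(\lambda^r\xi)|^2\Bigr).
\]
Expand the squares, and pad the difference of two words from $F_{r'-r}$ with $M-r'$ zeros on the left and $r$ zeros on the right. This gives
\[
\Gamma(\xi)=\sum_{w\in\{-1,0,1\}^M}\gamma_w\,e(\xi\val w),\qquad 0\le\gamma_w\le B\beta^{-M},
\]
because a given difference comes from at most $|F_{r'-r}|\le\beta^M$ pairs. By \eqref{eq:renewal} we have $u^2\le\Gamma(0)\le B$. Thus $\varphi=\Gamma/\Gamma(0)$ is non-negative, and $G^2\le B^2\varphi$. Moreover, $\varphi$ is the characteristic function of $\val w$ for a random word $w\in\{-1,0,1\}^M$ whose probabilities are at most $u^{-2}B\beta^{-M}$. Fix $M$ so large that
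\begin{equation}\label{eq:M}
(u^{-2}B\beta^{-M})^k\le\lambda^{lM}\qquad\text{and}\qquad B^2\le\lambda^{-\varepsilon M}.
\end{equation}

Now let $N$ be a multiple of $l$, and put $t=\lambda^{NM}$. For $0\le i<l$, let $\Phi_i(\xi)$ be the product of $\varphi(\lambda^{jM}\xi)$ over those $j<N$ for which $j-i$ is congruent to one of $0,\ldots,k-1$ modulo $l$. Each $j$ occurs in exactly $k$ of these products. Hence \eqref{eq:product} and \eqref{eq:M} give
\begin{equation}\label{eq:majorant}
|\hat\nu|^{2k/l}\le CB^{2N}\prod_{i<l}\Phi_i^{1/l}\le Ct^{-\varepsilon}\sum_{i<l}\Phi_i .
\end{equation}

The function $\Phi_i$ is the characteristic function of a sum $Y_i=\sum_{j<N/l}\lambda^{jlM}Z_j$ with independent, identically distributed $Z_j$. Here $Z_j$ is the value of a random word of length $lM$, made of $k$ independent copies of $w$ and $l-k$ blocks of zeros in fixed positions. By \eqref{eq:M}, the estimate \eqref{eq:frostman} applies to $Y_i$. Since $\Phi_i\ge0$, we can use the Fej\'er kernel to obtain
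\begin{align*}
\int_{|\xi|\le1/(2t)}\Phi_i(\xi)\,\mathrm d\xi&\le3\int_\R\Phi_i(\xi)\Bigl(\frac{\sin\pi t\xi}{\pi t\xi}\Bigr)^2\mathrm d\xi\\
&=\frac3t\,\mathbb E\max\Bigl\{0,1-\frac{|Y_i|}{t}\Bigr\}\le\frac3t\,\Prob(|Y_i|\le t)\le Ct^{-\varepsilon}.
\end{align*}
By \eqref{eq:majorant}, the integral of $|\hat\nu|^s$ over $|\xi|\le1/(2t)$ is at most $Ct^{-2\varepsilon}$, with $C$ independent of $N$. Since $t$ runs through a geometric sequence and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with a description of $\srb$ which is needed for both theorems. From now on we divide the first coordinate by $1-\lambda$, so that
\[
T(x,y)=(\lambda x+d(y),f(y)).
\]
Let $\nu_j$ be the image of $\nu$ under $x\mapsto\lambda^jx+\val{c_1\ldots c_j}$, and let $\nu_j'$ be the image of $\nu_j$ under $x\mapsto\lambda x$. We claim that
\begin{equation}\label{eq:srb}
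\srb=\kappa\sum_{j=0}^\infty\beta^{-j}\,\nu_j\times\Leb|_{[0,t_j)}.
\end{equation}
This is a form of the description of the natural extension of $f$ in \cite{DKS}.

To prove \eqref{eq:srb}, note that conditioning on $L_1$ gives $\nu=\sum_{j\ge0}c_{j+1}\beta^{-j-1}\nu_j'$. The map $T$ sends the term of index $j$ in \eqref{eq:srb} to the term of index $j+1$, plus $\kappa c_{j+1}\beta^{-j-1}\nu_j'\times\Leb|_{[0,1)}$. These additional pieces add up to the term of index $0$. So the right-hand side of \eqref{eq:srb} is invariant, and by \eqref{eq:parry} it projects to $\mu_\beta$. Since $T$ contracts horizontal distances, any invariant measure which projects to $\mu_\beta$ is the weak limit of the images of $\delta_0\times\mu_\beta$ under $T^n$. There is thus only one such measure, and \eqref{eq:srb} follows.

The same limit shows that the projection $\mu^{\mathrm s}$ of $\srb$ to the first coordinate is the law of
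\[
X=\sum_{i=0}^\infty a_{-i}\lambda^i
\]
under $\eta$. By invariance, $\srb(\Lambda)=1$. The first term of \eqref{eq:srb} therefore gives
\begin{equation}\label{eq:base}
\kappa\nu\le\mu^{\mathrm s}\qquad\text{and}\qquad\supp\nu\times[0,1)\subset\Lambda.
\end{equation}

We will use the homogeneous case of the main theorem of \cite{OpenAI} and \cite{KK}.

\begin{theorem}[\cite{OpenAI}, Kittle--Kogler {\cite[Theorem~1.1]{KK}}]\label{the:KK}
Let $0<r<1$, and let $Z_0,Z_1,\ldots$ be independent, identically distributed real random variables with finitely many values. Then the law of $\sum_{j\ge0}r^jZ_j$ is exact dimensional, with dimension
\[
\min\Bigl\{1,\ \frac{1}{\log1/r}\lim_{N\to\infty}\frac1NH\Bigl(\sum_{j<N}r^jZ_j\Bigr)\Bigr\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{the:dim}]
Put $\chi=\log1/\lambda$. The measure $\mu^{\mathrm s}$ is the projection of an ergodic measure to a self-similar set, so it is exact dimensional by Feng and Hu \cite[Theorem~2.8]{FH}. Let $\alpha$ be its dimension.

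By the differentiation theorem for measures, if $\mu_1\ll\mu_2$ then $\mu_1$ and $\mu_2$ have the same local dimensions $\mu_1$-almost everywhere. By \eqref{eq:base}, $\nu$ is therefore exact dimensional with dimension $\alpha$. Each term of \eqref{eq:srb} is then exact dimensional with dimension $1+\alpha$, and hence so is $\srb$.

We have to show that $\alpha=\min\{1,h/\chi\}$. Recall from \cite{Young} that if a bounded random variable $Y$ has an exact dimensional law, then its dimension is the limit of $H(\lfloor\lambda^{-n}Y\rfloor)/(n\chi)$.

Let $\varepsilon>0$, take $q\ge1$ from the weak Bernoulli property, and let $M>q/\varepsilon$ be an integer with $M>q$. Put
\[
U_j=(a_{-i})_{jM+q\le i<(j+1)M},\qquad j\ge0.
\]
We use Berbee's coupling \cite{Berbee}. Given $U_0,\ldots,U_{j-1}$, take a maximal coupling of the conditional law of $U_j$ with its unconditional law. Use it, with fresh randomness, to choose $U_j'$ given $U_0,\ldots,U_j$. Then $U_j'$ has the law of $U_0$ and is independent of $(U_i,U_i')_{i<j}$, and $\Prob(U_j'\ne U_j)\le\varepsilon$.

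Let $(a'_{-i})_{i\ge0}$ be the sequence which has the blocks $U_j'$ in place of $U_j$, and zeros elsewhere. Put
\[
X'=\sum_{i\ge0}a'_{-i}\lambda^i,\qquad X_n=\sum_{i<n}a_{-i}\lambda^i,\qquad X_n'=\sum_{i<n}a'_{-i}\lambda^i.
\]
The entropy of $(a_{-i}-a'_{-i})_{jM\le i<(j+1)M}$ is at most
\[
q\log2+\log2+\varepsilon M\log3\le3\varepsilon M.
\]
So $H(X_n-X_n')\le3\varepsilon n$ when $n$ is a multiple of $M$. Since $X-X'$ is within $O(\lambda^n)$ of $X_n-X_n'$, we obtain for such $n$ that
\begin{gather*}
|H(X_n)-H(X_n')|\le3\varepsilon n,\\
|H(\lfloor\lambda^{-n}X\rfloor)-H(\lfloor\lambda^{-n}X'\rfloor)|\le3\varepsilon n+O(1).
\end{gather*}
Theorem~\ref{the:KK} applies to $X'$ with $r=\lambda^M$. It shows that the law of $X'$ has dimension $\min\{1,h'/\chi\}$, where $h'$ is the limit of $H(X_n')/n$ along multiples of $M$. The first inequality gives $|h-h'|\le3\varepsilon$. The second gives $|\alpha-\min\{1,h'/\chi\}|\le3\varepsilon/\chi$. Letting $\varepsilon\to0$, we get the formula for $\dim\srb$.

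We turn to the attractor. It is covered by $D_n$ vertical strips of width $O(\lambda^n)$, so $\dimH\Lambda\le1+\min\{1,\htop/\chi\}$. If there is no exact overlap, then $h=\htop$, and the opposite inequality follows from $\srb(\Lambda)=1$. We may therefore assume that $\lambda$ is an algebraic integer, say of degree $p$. We then argue in the manner of Garsia's separation lemma \cite{Garsia}.

Let $A_n$ be the set of values of the words in $F_n$. Every admissible word is a full word followed by a prefix of $c$, and appending zeros shows that $|A_n|$ is non-decreasing. Hence $D_n\le(n+1)|A_n|$. Let $Z_0,Z_1,\ldots$ be independent and uniformly distributed on $A_n$, and put $Y_N=\sum_{j<N}\lambda^{jn}Z_j$. We have $Y_N=Z_0+\lambda^nY'$, where $Y'$ is a copy of $Y_{N-1}$ independent of $Z_0$. Thus
\[
H(Y_N)=H(Y_{N-1})+\log|A_n|-H(Z_0\mid Y_N).
\]

Suppose that $z+\lambda^ny=z'+\lambda^ny'$ for two possible values $(z,y)$ and $(z',y')$ of $(Z_0,Y')$, and consider
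\[
x=y'-y=\lambda^{-n}(z-z')\in\Z[\lambda].
\]
Let $\sigma$ be a complex embedding of $\mathbb Q(\lambda)$. If $|\sigma\lambda|<1$, the first expression gives $|\sigma x|\le1/(1-|\sigma\lambda|)$. If $|\sigma\lambda|\ge1$, the second gives $|\sigma x|\le n$. Since $\Z[\lambda]$ is a lattice in the Minkowski embedding, there are at most $Cn^p$ possibilities for $x$, where $C$ depends only on $\lambda$. So $H(Z_0\mid Y_N)\le\log(Cn^p)$, and
\[
\lim_{N\to\infty}\frac1NH(Y_N)\ge\log D_n-O(\log n)\ge n\htop-O(\log n).
\]
The sum $\sum_{j\ge0}\lambda^{jn}Z_j$ takes its values in $\supp\nu$, as it comes from a concatenation of loops. Applying Theorem~\ref{the:KK} and letting $n\to\infty$, we get $\dimH\supp\nu\ge\min\{1,\htop/\chi\}$. The lower bound for $\dimH\Lambda$ now follows from \eqref{eq:base}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:ac}]
The set $E$ of Section~\ref{sec:fourier} does not depend on $\beta$, and it has dimension zero by Lemma~\ref{lem:E}. Let $\lambda\in(1/\beta,1)\setminus E$.

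Given $s>s_0$, choose $s'\in(s_0,s)$. We bound $|\hat\nu|^{s-s'}$ by Lemma~\ref{lem:decay} and the integral of $|\hat\nu|^{s'}$ by Lemma~\ref{lem:moments}, with $\varepsilon=\delta(s-s')/2$. This gives a $\delta_s>0$ such that
\begin{equation}\label{eq:shell}
\int_{R\le|\xi|\le4R}|\hat\nu(\xi)|^s\,\mathrm d\xi\le CR^{-\delta_s}\qquad\text{for all } R\ge1.
\end{equation}
Since $s_0<2$, we can take $s=2$, and so $\nu$ has a density $g\in L^2$.

To improve the integrability we need a uniform bound on the mass of intervals. Let $\varepsilon>0$, and choose $L$ with $\beta/(\beta-1)\le\lambda^{-\varepsilon L}$. By \eqref{eq:count}, the uniform distribution on $W_L$ has probabilities at most $\beta^{-L}\le\lambda^L$, so \eqref{eq:frostman} applies to it. Each word in $W_{NL}$ is a concatenation of $N$ words from $W_L$, and its $\eta$-probability is at most
\[
K\beta^{-NL}\le K\lambda^{-\varepsilon NL}|W_L|^{-N}.
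\]
Since $X$ is within $O(\lambda^{NL})$ of $\sum_{i<NL}a_{-i}\lambda^i$, it follows that $\mu^{\mathrm s}$ gives mass at most $C\lambda^{(1-2\varepsilon)NL}$ to each interval of length $\lambda^{NL}$. As $\varepsilon$ is arbitrary, \eqref{eq:base} shows that for every $\varepsilon>0$,
\begin{equation}\label{eq:intervals}
\nu([x,x+t])\le C_\varepsilon t^{1-\varepsilon}\qquad\text{for all } x\in\R,\ 0<t\le1.
\end{equation}

We now interpolate, following Shmerkin and Solomyak \cite{SS}. Let $\psi$ be a Schwartz function such that $\hat\psi$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_n(x)=2^n\psi(2^nx)$ and $g_n=\nu*(\psi_{n+1}-\psi_n)$, so that $g=\nu*\psi_0+\sum_{n\ge0}g_n$. By \eqref{eq:shell} and \eqref{eq:intervals},
\[
\|g_n\|_2^2\le C2^{-\delta_2n}\qquad\text{and}\qquad\|g_n\|_\infty\le C_\varepsilon2^{\varepsilon n}.
\]
For $2\le q<\infty$ we have $\|g_n\|_q^q\le\|g_n\|_2^2\|g_n\|_\infty^{q-2}$, which decays exponentially if $\varepsilon<\delta_2/q$. Hence $g\in L^q$.

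By \eqref{eq:srb}, the measure $\srb$ has the density
\begin{equation}\label{eq:density}
\kappa\sum_{j=0}^\infty(\beta\lambda)^{-j}\,g\bigl(\lambda^{-j}(x-\val{c_1\ldots c_j})\bigr)\,\mathbf 1_{[0,t_j)}(y).
\end{equation}
The term of index $j$ has $L^q$ norm at most $\kappa(\beta\lambda)^{-j}\|g\|_q$. Since $\beta\lambda>1$, the series converges in $L^q$. This proves the first part of the theorem.

Finally, if $\lambda^2\beta>1$, then $s_0<1$ and we can take $s=1$ in \eqref{eq:shell}. It follows that $\int|\xi|^{\omega}|\hat\nu(\xi)|\,\mathrm d\xi<\infty$ for some $\omega\in(0,1)$, so $g$ is bounded and H\"older continuous with exponent $\omega$. Since $\beta\lambda^{1+\omega}>1$, the series \eqref{eq:density} converges in the corresponding H\"older norm in $x$, uniformly in $y$. The continuous density $g$ is positive on some interval, and so $\Lambda$ has non-empty interior by \eqref{eq:base}.
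\end{proof}

\end{document}
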